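\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\cO{{\mathcal O}}
\def\fp{{\mathfrak p}}
\def\fP{{\mathfrak P}}
\def\vx{{\mathbf x}}
\def\va{{\mathbf a}}
\def\vb{{\mathbf b}}
\def\Kc{K_{\mathrm c}}
\def\Kab{K_{\mathrm{ab}}}
\def\PhiX{\Phi_X}
\def\PhiXL{\Phi_{X,L}}
\def\PhiXc{\Phi_{X,{\mathrm c}}}
\def\PhiXab{\Phi_{X,{\mathrm{ab}}}}
\newcommand{\h}{\operatorname{h}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Abelian dependent points: an elementary proof]
{Abelian multiplicatively dependent points on a curve: an elementary proof}
\author{Claude}
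\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ostafe, Sha,
Shparlinski and Zannier on the abelian multiplicatively dependent points of a
curve in a torus. In place of Hilbert irreducibility over cyclotomic fields, we
use the box principle to turn one Frobenius congruence into an endomorphism of
the curve. We also correct a field of definition in the original statement, and
show by an example that the correction is needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gm$ denote the multiplicative group over $\overline\Q$, and let $n\ge2$.
The {\it characters\/} of $\Gm^n$ are the maps
$\vx\mapsto\vx^\va=x_1^{a_1}\cdots x_n^{a_n}$ with $\va\in\Z^n$. A point
$P\in\Gm^n$ is called {\it dependent\/} if $P^\va=1$ for some $\va\ne0$.

Consider a curve $X\subseteq\Gm^n$ over a number field $K$ which lies in no
translate of a proper algebraic subgroup; equivalently, no non-trivial character
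is constant on $X$. Bombieri, Masser and Zannier~\cite{BMZ} proved that the
dependent points of $X$ have bounded height. Ostafe, Sha, Shparlinski and
Zannier~\cite{OSSZ} then described those which generate abelian extensions of
$K$. With finitely many exceptions, these are the points sent to roots of unity
by finitely many characters, each of which becomes a power map in a suitable
parametrisation of $X$.

The proof in~\cite{OSSZ} has two main parts. The first reduces to finitely many
characters. It uses the bounded height theorem, a lemma of Schlickewei from the
geometry of numbers, and the height bound of Amoroso and Zannier~\cite{AZ}. The
second determines these characters by applying Zannier's cyclotomic Hilbert
irreducibility theorem~\cite[Theorem~2.1]{Zan} to the surface $X\times X$. That
theorem rests on the work of Dvornicich and Zannier~\cite{DZ}, hence on Loxton's
theorem on cyclotomic integers and on the torsion points theorem for
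subvarieties of tori. The only later treatment that we know of, by
Mello~\cite{Mel} in higher dimension, takes the same route.

Here we give a proof which assumes none of these results. The reduction to
finitely many characters follows from Dirichlet's approximation theorem and the
bound of~\cite{AZ}, whose short proof we include. The main new argument replaces
the second part. An abelian point $P$ has a Frobenius conjugate, which Newton's
method approximates $p$-adically by rational functions of $P$. The box principle
makes the approximation exact. This produces an endomorphism of the curve, and
the Riemann--Hurwitz formula finishes the proof.

Several of the underlying ideas are old. The use of Dirichlet's theorem to
shorten a multiplicative relation goes back to~\cite{BMZ}. Conjugating a root of
unity by a small prime not dividing its order, and then counting conjugates, is
the device of Tate's proof in~\cite{Lang}. Dobrowolski~\cite{Dob} combined
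auxiliary polynomials with Frobenius congruences, and Raynaud~\cite{Ray}
exploited the fact that Frobenius rarely lifts to characteristic zero.
Recently, Ferraguti and Pagano~\cite{FP} studied abelian points in arithmetic
dynamics by pairing them with conjugates satisfying such congruences and
applying equidistribution; see also Ji, Song and Xie~\cite{JSX}.

One point about the statement needs care. In~\cite[Theorem~2.1]{OSSZ} the
parametrisations are required to be defined over the {\it cyclotomic\/} closure
of $K$. In that form the theorem can fail, as Example~\ref{ex:counter} shows;
they must be allowed to be defined over the {\it abelian\/} closure.
Theorem~\ref{thm:main} is the corrected statement, under the same hypotheses. It
gives the original one in every case where that is true, see
Remark~\ref{rem:compare}.

\section{Main results}

Let $K$ be a number field and $X\subseteq\Gm^n$ a geometrically irreducible
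curve over $K$. We write $U$ for the group of all roots of unity, $\Kc=K(U)$,
and $\Kab$ for the maximal abelian extension of $K$. The character
$\varphi:\vx\mapsto\vx^\va$ is {\it primitive\/} if $\gcd(a_1,\ldots,a_n)=1$,
and $\varphi_X$ is its restriction to $X$.

As in~\cite{OSSZ}, a primitive character $\varphi$ belongs to $\PhiX$ if
$\varphi_X\circ\rho$ is an isogeny of $\Gm$ for some birational map
$\rho:\Gm\to X$. Given a field $L\supseteq K$, we say that $\varphi\in\PhiXL$ if
such a $\rho$ exists over $L$. For $L=\Kc$ and $L=\Kab$ we write $\PhiXc$ and
$\PhiXab$.

\begin{thm}\label{thm:main}
Assume that no translate of a proper algebraic subgroup of $\Gm^n$ contains $X$.
Then $\PhiX$ is finite. Moreover, for every field $L$ with
$\Kc\subseteq L\subseteq\Kab$ there is a finite set $\mathcal E$ such that
$$
\{P\in X(L):~P\text{ is dependent}\}
=\mathcal E\cup\bigcup_{\varphi\in\PhiXL}\varphi_X^{-1}(U).
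$$
\end{thm}

\begin{rem}[{\it The original statement}]\label{rem:compare}
The assertion of~\cite[Theorem~2.1]{OSSZ} is the case $L=\Kab$, with $\PhiXc$ in
place of $\PhiXab$. It thus follows from Theorem~\ref{thm:main} whenever
$\PhiXc=\PhiXab$. This holds for $K=\Q$, by the Kronecker--Weber theorem. Since
$\PhiX$ is finite, it also holds for every $X$ after a finite extension of $K$.

Conversely, the original assertion forces $\PhiXc=\PhiXab$. Indeed, it puts all
but finitely many dependent points of $X(\Kab)$ in $X(\Kc)$. Each
$\varphi\in\PhiXab$ then sends infinitely many points of $X(\Kc)$ into $U$, and
so $\varphi\in\PhiXc$ by Step~(III) of Section~\ref{sec:main}.
\end{rem}

\begin{example}\label{ex:counter}
Take $K=\Q(\sqrt2)$, so that $\Kc=\Q(U)$, and let $X\subseteq\Gm^2$ be the curve
$x_1=\sqrt2\,(x_2-1)^2$. Clearly no non-trivial character is constant on $X$.
The infinitely many points
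$$
\bigl(\zeta^2,\ 1+2^{-1/4}\zeta\bigr),\qquad \zeta\in U,
$$
are dependent, and they lie in $X(\Kab)$ because $2^{1/4}$ is quadratic over
$K$. None of them lies in $X(\Kc)$, because $\Q(2^{1/4})$ is not normal over
$\Q$. Hence none lies in $\varphi_X^{-1}(U)$ with $\varphi\in\PhiXc$. This
contradicts~\cite[Theorem~2.1 and Corollary~2.3]{OSSZ} as stated.
\end{example}

The heart of Theorem~\ref{thm:main} is the following fact about a single
function, which is implicit in~\cite{OSSZ} and which we prove directly.

\begin{thm}\label{thm:cover}
Let $C$ be a smooth projective geometrically irreducible curve over $K$, and let
$f\in K(C)$ be non-constant. If $f(P)\in U$ for infinitely many $P\in C(\Kab)$,
then $C$ has genus $0$, and $f$ has just one zero and one pole in
$C(\overline\Q)$, not counting multiplicities.
\end{thm}

\section{Proofs}

\subsection{Notation}
We put $k=[K:\Q]$ and write $\cO_E$ for the ring of integers of a number field
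$E$. Constants implied by $\ll$ and $\gg$ may depend on the field $K$, the curve
and the fixed functions on it, but never on the point $P$.

We denote by $\h$ the absolute logarithmic Weil height; see~\cite[Chapter~1]{BG}
for its basic properties. The bound of Amoroso and Zannier~\cite{AZ} says that
there is $\varepsilon_K>0$ with
\begin{equation}\label{eq:AZ}
\h(\alpha)\ge\varepsilon_K\qquad\text{for all }\alpha\in\Kab^*\setminus U.
\end{equation}
It is proved in Section~\ref{sec:AZ}.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
We use Theorem~\ref{thm:cover}, which is proved independently in
Section~\ref{sec:cover}. Let $\widetilde X$ be the smooth projective model of
$X$ over $K$. The isogenies of $\Gm$ are the non-trivial power maps. So a
primitive character $\varphi$ lies in $\PhiXL$ if and only if
\begin{equation}\label{eq:power}
\varphi_X=s^d\quad\text{for some $d\ge1$ and some $s\in L(X)$ of degree $1$},
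\end{equation}
and likewise for $\PhiX$, with $\overline\Q$ in place of $L$.

\medskip
{\it Step~(I)}: The set $\PhiX$ is finite.

This step is as in~\cite{OSSZ}. If $\varphi\in\PhiX$, then $\varphi_X$ has
divisor $d((P_0)-(P_\infty))$ with $d\ge1$. The points
$P_0,P_\infty\in\widetilde X$ are among the finitely many zeros and poles of
$x_1,\ldots,x_n$, and they determine $\varphi$. Indeed, if $\psi\in\PhiX$ gives
the divisor $e((P_0)-(P_\infty))$ with $e\ge1$, then $\varphi^e/\psi^d$ is
constant on $X$, hence trivial, and $\varphi=\psi$ by primitivity.

\medskip
{\it Step~(II)}: Finitely many characters suffice.

Put $H(P)=\sum_i\h(x_i(P))$ and $\delta=\sum_i\deg x_i$, where the $x_i$ are
viewed as functions on $\widetilde X$. For each non-zero $\vb\in\Z^n$ there is a
constant $c(\vb)$ with
\begin{equation}\label{eq:lower}
H(P)\le\delta\h(P^\vb)+c(\vb)\qquad\text{for all }P\in X(\overline\Q).
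\end{equation}
To see this, take an irreducible $G_i\in\overline\Q[T,Z]$ with
$G_i(\vx^\vb,x_i)=0$ on $X$, so that $\deg_TG_i\le\deg x_i$. As $\vx^\vb$ is not
constant on $X$, the polynomial $G_i$ is not divisible by $T-P^\vb$. Thus
$G_i(P^\vb,Z)$ is non-zero. Its coefficient vector has projective height at most
$(\deg x_i)\h(P^\vb)+O_\vb(1)$, and the height of its root $x_i(P)$ exceeds this
by at most $\log2$. Summing over $i$ gives~\eqref{eq:lower}.

Now let $P\in X(\overline\Q)$ satisfy $P^\va=1$, with $|\va|=\max_i|a_i|>0$. For
any integer $Q\ge2$, Dirichlet's theorem gives an integer $1\le\ell\le Q^n$ and
$\vb\in\Z^n$ with $\bigl|\vb-\ell\va/|\va|\bigr|\le1/Q$. Then $|\vb|=\ell$, so
$\vb$ lies in a finite set of non-zero vectors depending only on $Q$. Also
\begin{equation}\label{eq:upper}
\h(P^\vb)=\frac1{|\va|}\h\bigl(P^{|\va|\vb-\ell\va}\bigr)\le\frac{H(P)}Q .
\end{equation}

We use this twice. With $Q=2\delta$, the inequalities~\eqref{eq:lower}
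and~\eqref{eq:upper} give $H(P)\le2c(\vb)$, so $H(P)\le H_0$ for some $H_0$
independent of $P$. With a fixed $Q>H_0/\varepsilon_K$, we then get
$\h(P^\vb)<\varepsilon_K$. If $P\in X(\Kab)$, this forces $P^\vb\in U$
by~\eqref{eq:AZ}, and the same holds after dividing $\vb$ by the greatest common
divisor of its entries. Hence every dependent point of $X(\Kab)$ is sent into
$U$ by one of finitely many primitive characters.

\medskip
{\it Step~(III)}: Identifying the characters.

Suppose that a primitive character $\varphi$ sends infinitely many points of
$X(L)$ into $U$. We show that $\varphi\in\PhiXL$. By Theorem~\ref{thm:cover},
the curve $\widetilde X$ has genus $0$ and $\varphi_X$ has divisor
$d((P_0)-(P_\infty))$ with $d\ge1$. The points $P_0$ and $P_\infty$ are Galois
invariant, hence $K$-rational. So some $t\in K(X)$ has divisor
$(P_0)-(P_\infty)$, and $\varphi_X/t^d$ is constant. Choose a smooth point
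$P\in X(L)$ with $\varphi(P)\in U$, and write $\varphi(P)=\mu^d$ with
$\mu\in U\subseteq L$. Then $s=\mu t/t(P)$ satisfies~\eqref{eq:power}.

Together with Step~(II), this places all but finitely many dependent points of
$X(L)$ in $\bigcup_{\varphi\in\PhiXL}\varphi_X^{-1}(U)$.

Conversely, let $\varphi$ satisfy~\eqref{eq:power} and let
$P\in\varphi_X^{-1}(U)$. Then $P$ is dependent. The $L$-isomorphism
$s:\widetilde X\to\P^1$ sends any point above $P$ into $U\subseteq L$, so
$P\in X(L)$. \qed

\subsection{Proof of Theorem~\ref{thm:cover}}\label{sec:cover}
Our aim is to find an integer $q>1$ and a morphism $\tau:C\to C$ with
$f\circ\tau=f^q$.

Write $K(C)=K(f,y)$. After multiplying $y$ by a suitable element of $\cO_K[f]$,
its minimal polynomial over $K(f)$ is $F(f,Z)$, where
$$
F(T,Z)=\sum_{j=0}^dF_j(T)Z^j\in\cO_K[T,Z],\qquad F_d=1.
$$
Put $F'=\partial F/\partial Z$. By separability, the ideal $(F,F')$ of
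$\cO_K[T,Z]$ contains a non-zero $\Delta\in\cO_K[T]$. Define the Newton iterates
$$
Z_1=Z,\qquad Z_{j+1}=Z_j-\frac{F(T,Z_j)}{F'(T,Z)},
$$
and write $Z_{8k}=A/B$, where $A\in\cO_K[T,Z]$ and $B$ is a power of $F'$. All
these data are fixed.

Now take $P\in C(\Kab)$ such that $\zeta=f(P)$ is a root of unity of
sufficiently large order $N$. This is possible because $f$ has finite fibres.
Put $\eta=y(P)$ and $E=K(\zeta,\eta)$, an abelian extension of $K$. Since
$F(\zeta,\eta)=0$, the number $\eta$ is an algebraic integer, and all its
conjugates over $\Q$ are $\ll1$ in absolute value.

\medskip
{\it Step~(I)}: Approximating a Frobenius conjugate.

By Chebyshev's estimates, the product of the primes between $\log N$ and
$(\log N)^2$ exceeds $N$. So one of them, say $p$, does not divide $N$. Let
$\fp$ be a prime of $K$ above $p$, and let $q$ be its norm. Then
\begin{equation}\label{eq:q}
\log N\le q\le(\log N)^{2k}.
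\end{equation}
In particular, as $N$ is large, the polynomial $\Delta$ is non-zero modulo
$\fp$.

Let $\fP$ be any prime of $E$ above $\fp$. The reduction of $\zeta$ modulo $\fP$
has order $N>q^{\deg\Delta}$, so its degree over $\cO_K/\fp$ exceeds
$\deg\Delta$. Hence $\Delta(\zeta)\notin\fP$, and so $F'(\zeta,\eta)\notin\fP$.
As also $p\nmid N$, the prime $\fp$ is unramified in $E$.

Since $E/K$ is abelian, all the primes $\fP$ have the same Frobenius
automorphism $\sigma$. Thus $\sigma\alpha\equiv\alpha^q\pmod{\fp\cO_E}$ for all
$\alpha\in\cO_E$, and $\sigma\zeta=\zeta^q$. For $\xi=\sigma\eta$ we obtain
$$
F(\zeta^q,\xi)=0\qquad\text{and}\qquad \xi\equiv\eta^q\pmod{\fp\cO_E}.
$$
Moreover $\theta=F'(\zeta^q,\eta^q)$ is congruent to $\sigma F'(\zeta,\eta)$, so
it is invertible modulo $\fp\cO_E$.

In the ring $\cO_E[1/\theta]$, the numbers $z_j=Z_j(\zeta^q,\eta^q)$ satisfy
$z_j\equiv\xi\pmod{\fp^j}$. This is true for $j=1$. If it is true for $j$, then
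Taylor's formula at $\xi$ gives
$F(\zeta^q,z_j)\equiv\theta\cdot(z_j-\xi)\pmod{\fp^{j+1}}$, which is the claim
for $j+1$. Setting $A_q=A(f^q,y^q)$ and $B_q=B(f^q,y^q)$, we conclude that
\begin{equation}\label{eq:newton}
A_q(P)\equiv B_q(P)\,\xi\pmod{\fp^{8k}\cO_E},
\end{equation}
where $B_q(P)$, a power of $\theta$, is coprime to $\fp$.

\medskip
{\it Step~(II)}: Making the approximation exact.

Let $R_D$ be the free $\cO_K$-module with basis $f^iy^j$, $0\le i<D$,
$0\le j<d$. Multiplying these functions by a fixed $\Z$-basis of $\cO_K$ gives a
$\Z$-basis of $R_D$, with $dkD$ elements. Multiplication by $f$ or by $y$ maps
$R_D$ into $R_{D+1+\deg_TF}$. So there is an integer $c\ge1$, independent of
$P$, such that multiplication by $A_q$ or by $B_q$ maps $R_D$ into $R_{D+cq}$
for every $D$. Consider the additive map
$$
R_{2cq}\times R_{2cq}\longrightarrow R_{3cq}/\fp^{8k}R_{3cq},
\qquad (u,v)\longmapsto uB_q-vA_q .
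$$
Its target has $q^{24cdkq}$ elements. Its source has rank $4cdkq$ over $\Z$, and
so contains more than $q^{24cdkq}$ elements with all coordinates in $[0,q^6]$.
By the box principle, the kernel contains a pair $(u,v)\ne(0,0)$ with all
coordinates in $[-q^6,q^6]$.

Put $\gamma=u(P)-v(P)\xi\in\cO_E$. By~\eqref{eq:newton},
$$
B_q(P)\gamma\equiv(uB_q-vA_q)(P)\equiv0\pmod{\fp^{8k}\cO_E}.
$$
So $\gamma$ lies in $\fp^{8k}\cO_E$, an ideal of norm $q^{8[E:\Q]}$. If
$\gamma\ne0$, one of its conjugates therefore has absolute value at least $q^8$.
But every conjugate of $\gamma$ is a sum of $\ll q$ terms of size $\ll q^6$,
hence is $\ll q^7$. As $q$ is large, $\gamma=0$, that is,
\begin{equation}\label{eq:exact}
u(P)=v(P)\,\xi .
\end{equation}

\medskip
{\it Step~(III)}: The endomorphism.

Consider the function
$$
G=\sum_{j=0}^dF_j(f^q)\,u^jv^{d-j}\in K(C).
$$
By~\eqref{eq:exact} we have $G(P)=v(P)^dF(\zeta^q,\xi)=0$. So $G$ vanishes at
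all the conjugates of $P$ over $K$, and there are at least
$[K(\zeta):K]\gg N^{1/2}$ of them. On the other hand, $G$ is a polynomial in $f$
and $y$ of total degree $\ll q$. If it were non-zero, it would have $\ll q$
poles, counted with multiplicity, and hence $\ll q$ zeros. In view
of~\eqref{eq:q}, we get $G=0$.

Now $v\ne0$, since otherwise $u^d=G=0$ as well. Hence $F(f^q,u/v)=0$. As $F$ is
irreducible over $K(T)$, the substitution $f\mapsto f^q$, $y\mapsto u/v$ defines
a $K$-embedding of $K(C)$ into itself. This is a morphism $\tau:C\to C$ with
$f\circ\tau=f^q$, and comparing degrees gives $\deg\tau=q$.

Let $g$ be the genus of $C$, and let $S\subset C(\overline\Q)$ be the set of
zeros and poles of $f$. Then $\tau^{-1}(S)=S$, so the points of $S$ contribute
$q\#S-\#S$ to the ramification of $\tau$. The Riemann--Hurwitz formula yields
$$
2g-2\ge q(2g-2)+(q-1)\#S,
$$
that is, $\#S\le2-2g$. Since $f$ has at least one zero and one pole, $g=0$ and
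$\#S=2$. \qed

\subsection{Proof of the bound~(\ref{eq:AZ})}\label{sec:AZ}
This is the argument of Amoroso and Dvornicich~\cite{AD}, carried out at one
prime of $K$ as in~\cite{AZ}. We include it for completeness.

Fix a prime $p>2^k$ which splits completely in $K$, and an embedding
$\overline\Q\subset\overline\Q_p$; then $K\subset\Q_p$. Let
$\alpha\in\Kab^*\setminus U$. By the local Kronecker--Weber theorem, every
finite abelian extension of $\Q_p$ lies in a cyclotomic one. So
$K(\alpha)\subset\Q_p(\omega)$ for some $\omega\in U$, of order $m$ say.
Multiplying $\alpha$ by a root of unity does not change its height, and we
choose this multiple, and $\omega$, so that $m$ is as small as possible.

If $p\nmid m$, let $\sigma$ be the automorphism $\omega\mapsto\omega^p$ of
$\Q_p(\omega)/\Q_p$, and put $r=1$. If $p\mid m$, let $\sigma$ generate
$\Gal(\Q_p(\omega)/\Q_p(\omega^p))$, which is cyclic of order $p-1$ or $p$, and
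put $r=p$. Any integer of $\Q_p(\omega)$ has the form $\gamma=W(\omega)$ with
$W\in\Z_p[T]$, and then $\gamma^p\equiv W(\omega^p)\pmod p$. In both cases it
follows that $\gamma^p\equiv(\sigma\gamma)^r\pmod p$. Applying this to $\gamma$
or to $1/\gamma$, we find
\begin{equation}\label{eq:local}
|\gamma^p-(\sigma\gamma)^r|_p\le
p^{-1}\max\{1,|\gamma|_p\}^p\max\{1,|\sigma\gamma|_p\}^r
\end{equation}
for every $\gamma\in\Q_p(\omega)$.

We claim that $\beta=\alpha^p-(\sigma\alpha)^r$ is non-zero. Suppose otherwise.
If $r=1$, then $p\h(\alpha)=\h(\alpha)$, so $\alpha\in U$ by Kronecker's
theorem, which is excluded. If $r=p$, then $\sigma\alpha/\alpha$ is a $p$-th
root of unity, while $\sigma\omega/\omega$ is a primitive one. So $\sigma$ fixes
some $\alpha\omega^j$. This number then lies in $\Q_p(\omega^p)$, against the
minimality of $m$.

The restriction of $\sigma$ to $K(\alpha)$ commutes with every element of
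$\Gal(K(\alpha)/K)$. Applying~\eqref{eq:local} to the conjugates of $\alpha$
over $K$ therefore gives
$$
|\beta|_w\le p^{-1}\max\{1,|\alpha|_w\}^p\max\{1,|\sigma\alpha|_w\}^r
$$
at every place $w$ of $K(\alpha)$ above our chosen place of $K$. The local
degrees of these places add up to $[K(\alpha):\Q]/k$. The same inequality holds
trivially at the other places, with $p^{-1}$ replaced by $1$ if $w$ is finite
and by $2$ if $w$ is infinite. The product formula for $\beta$ now gives
$$
0\le-\frac{\log p}k+\log2+2p\h(\alpha).
$$
As $p>2^k$, this proves~\eqref{eq:AZ}. \qed

\section{Possible generalisations and applications}

\begin{rem}[{\it Other fields}]
Step~(II) of Section~\ref{sec:main} uses $\Kab$ only through~\eqref{eq:AZ}. It
therefore applies unchanged to any subfield of $\overline\Q$ in which such a
bound holds, that is, to any field with the Bogomolov property.
\end{rem}

\begin{rem}[{\it Higher dimensions}]
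Step~(III) of Section~\ref{sec:cover} passes from one point to the whole curve
by counting zeros. To obtain results such as those of~\cite{DZ,Mel} in higher
dimension by this method, one would need a substitute for this count. We do not
pursue this here.
\end{rem}

\end{document}
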